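\documentclass[oneside,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[A counting proof of the Weyl bound]{A counting proof of the Weyl bound
for $p$-power twists of $GL(2)$ $L$-functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f$ be a holomorphic or Maass cusp form for $SL(2,\Z)$ and $\chi$ a
primitive character modulo $q$. We show that
\[
L(f\otimes\chi,\tfrac12)\ll_{f,\varepsilon}(q/D)^{1/2}D^{\varepsilon}
\qquad\text{whenever } D^3\mid q .
\]
For $q=p^r$ this is a theorem of Munshi and Singh, and for every cube $q$ it is
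the Weyl bound. The proof uses Hecke's integral, the boundedness of $f$,
Cauchy's inequality and an elementary count of matrices. It needs no circle
method, summation formula or stationary phase, and no character sum other than
the Gauss sum.
\end{abstract}
\maketitle

\section{Introduction}

Fix a cusp form $f$ for $SL(2,\Z)$ with normalised Fourier coefficients
$\lambda_f(n)$. For a primitive character $\chi$ modulo $q$, the series
\[
L(f\otimes\chi,s)=\sum_{n\ge1}\frac{\lambda_f(n)\chi(n)}{n^s}\qquad(\Re s>1)
\]
continues to an entire function. At a fixed point of the critical line the
convexity bound is $q^{1/2+\varepsilon}$ and the Weyl bound is
$q^{1/3+\varepsilon}$. We give a short proof of the following estimate, in which
$\tau$ is the divisor function.

\begin{theorem}\label{main}
Let $f$ be a holomorphic cusp form or a weight zero Maass cusp form for
$SL(2,\Z)$. Let $\chi$ be primitive modulo $q$, and let $D$ be a positive
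integer with $D^3\mid q$. For $\Re s=\frac12$ we have
\[
L(f\otimes\chi,s)\ll_{f,s}(q/D)^{1/2}\,\tau(D)^{3/2}\log 2D .
\]
\end{theorem}

The choice $D=p^{\lfloor r/3\rfloor}$ gives the main theorem of Munshi and Singh
\cite{MS} (Theorem~1.1 of the 2017 preprint).

\begin{corollary}\label{cor}
Let $p$ be any prime, $r\ge1$, and $\chi$ primitive modulo $p^r$. Then
\[
L(f\otimes\chi,\tfrac12)\ll_f p^{\frac12(r-\lfloor r/3\rfloor)}\,r^{5/2}\log p .
\]
In particular $L(f\otimes\chi,\frac12)\ll_{f,\varepsilon}(p^r)^{1/3+\varepsilon}$
when $3\mid r$.
\end{corollary}

The factor $r^{5/2}\log p$ is $O_\varepsilon(p^{r\varepsilon})$ uniformly, and is
$O_{r,\varepsilon}(p^\varepsilon)$. The corresponding factor in \cite{MS} is
printed as $p^\varepsilon$. It stands for $p^{r\varepsilon}$, which is what the
proof there loses and is how the result is quoted in \cite{GLQ}.

We recall the earlier work. In the $t$-aspect the exponent $1/3$ is due to Good
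\cite{Go}, and Jutila \cite{Ju} reproved it by Farey dissection and Voronoi
summation. In the $q$-aspect, convexity was broken by Duke, Friedlander and
Iwaniec \cite{DFI}. Bykovski\u{\i} \cite{By} and Blomer and Harcos \cite{BH}
reached the Burgess exponent $3/8$ for all $q$. (This contains the second theorem
of the preprint \cite{MS}, which we do not treat.) For quadratic $\chi$, Conrey
and Iwaniec \cite{CI} obtained the exponent $1/3$.

For powers of an odd prime, Blomer and Mili\'cevi\'c \cite{BM} proved the bound
$p^{7/6}q^{1/3+\varepsilon}$ by a $p$-adic version of Jutila's method. Munshi and
Singh obtained the exponent in Corollary~\ref{cor} using Kloosterman's circle
method with conductor lowering, Voronoi summation, two Poisson summations,
stationary phase and a character sum estimate. Gao, Luo and Qi \cite{GLQ}
replaced the circle method by the Bessel $\delta$-method, corrected the character
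sum lemma, and proved a bound that also has Weyl strength in $t$, for holomorphic
$f$ and odd $p$. Dasgupta \cite{Da} recovered the case $q=p^3$, again for
holomorphic $f$ and odd $p$, from a short second moment estimated with the
Kuznetsov formula. None of these tools appears below. One argument covers
holomorphic and Maass forms and all primes, including $2$. On the other hand, we
claim no uniformity in $t$.

Several of the ideas have precedents. Bounding Hecke's integral directly, by
averaging over a small group and applying Cauchy's inequality, goes back to
Venkatesh \cite{Ve} and Michel--Venkatesh \cite{MV}. Our function $G$ is a
classical relative of the $p$-adic microlocal vectors of Nelson \cite{Ne}.
Flaminio, Forni and Tanis \cite{FFT} reached Good's exponent for Fourier
coefficients by a geometric study of twisted horocycles, which is an archimedean
argument of the same flavour. Passing from values of an eigenfunction to a count
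of matrices is familiar from the sup-norm problem \cite{IS}. Our count plays the
role of the spacing problems for Farey arcs in \cite{BI,Ju,BM}.

\section{Sketch of the proof}

Let $F=y^{k/2}f$, where $k$ is the weight. This is a bounded function on the
upper half-plane $\HH$. Hecke's integral reduces the theorem to a bound for
\begin{equation}\label{S}
S_\chi(z)=\frac1{\sqrt q}\sum_{a\bmod q}\overline{\chi}(a)\,
F\Big(\frac{z+a}{q}\Big).
\end{equation}
In this section only, suppose that $q=D^3$ and $\Im z\asymp1$. The trivial bound
$S_\chi(z)\ll D^{3/2}$ corresponds to convexity, so we must save $D^{1/2}$.

\smallskip
\textbf{Step 1: Splitting into progressions.} On each class modulo $D^2$, the
character $\chi$ is a constant times an additive character modulo $D$. Hence
\[
|S_\chi(z)|\le D^{-3/2}\sideset{}{^\star}\sum_{a\bmod D^2}G(w_a,a),
\qquad w_a=\frac{z+a}{D^2},
\]
where $G(w,v)$ is the absolute value of a finite Fourier transform of $D$ values
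of $F$, at a frequency determined by $v \bmod D$. By Parseval's identity, $G$ has
size at most $D^{1/2}$ on average over $v$. This is exactly the saving we need.
It remains to show that the points $(w_a,a)$ do not concentrate where $G$ is
large.

\smallskip
\textbf{Step 2: Applying modularity.} The function $G$ lives on a quotient of
$\HH\times(\Z/D\Z)^\times$ by $\Gamma_0(D)$, of volume about $D^2$.

\smallskip
\textbf{Step 3: Applying Cauchy's inequality.} Each value $G(w_a,a)$ is bounded
by the integral of $G$ over a unit ball. There are about $D^2$ balls, so it
suffices that on average each one overlaps about $O(1)$ others in the quotient.

\smallskip
\textbf{Step 4: Counting the overlaps.} This comes down to one quadratic and one
linear congruence modulo $D$.

\section{Preliminaries}

Write $z=x+iy$, $e(x)=e^{2\pi ix}$ and $d\mu=y^{-2}dx\,dy$. Let $B(w)$ be the
hyperbolic ball of radius $1$ about $w$. A bar over a residue class denotes its
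inverse. Implied constants may depend on $f$ and $s$ only. The standard facts in
the next two subsections can be found in \cite{Iw,IK}.

\subsection{Holomorphic cusp forms}
If $f(z)=\sum_{n\ge1}\lambda_f(n)n^{(k-1)/2}e(nz)$ has weight $k$, put
\[
F(z)=y^{k/2}f(z),\qquad W(y)=y^{k/2}e^{-2\pi y},\qquad \eta=0 .
\]
Let $\mathcal V$ be the space of functions $g$ on $\HH$ such that $y^{-k/2}g$ is
holomorphic.

\subsection{Maass cusp forms}
Let $f(z)=\sqrt y\sum_{n\ne0}\lambda_f(n)K_{i\nu}(2\pi|n|y)e(nx)$ have Laplace
eigenvalue $\frac14+\nu^2>0$. By linearity we may assume that $f$ is even or odd,
so that $\lambda_f(-n)=\eta\lambda_f(n)$ with $\eta=\pm1$. Put
\[
F=f,\qquad W(y)=\sqrt y\,K_{i\nu}(2\pi y),\qquad k=0 .
\]
Let $\mathcal V$ be the space of all Laplace eigenfunctions on $\HH$ with
eigenvalue $\frac14+\nu^2$.

\smallskip
In both cases $F$ is bounded and lies in $\mathcal V$, and $\mathcal V$ is stable
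under the substitutions $z\mapsto(z+h)/D$ with $h$ real. We have
\begin{align}
F(\gamma z)&=(j/|j|)^kF(z)\qquad\text{for }
\gamma=\begin{pmatrix}*&*\\ c&\delta\end{pmatrix}\in SL(2,\Z),\quad
j=cz+\delta,\label{auto}\\
F(z)&=\sum_{n\ge1}\frac{\lambda_f(n)}{\sqrt n}\,W(ny)
\big(e(nx)+\eta\,e(-nx)\big).\label{fourier}
\end{align}
Moreover $W(y)\ll y^{\sigma}e^{-y}$ for some $\sigma>0$; in the Maass case this
holds because $|\Im\nu|<\frac12$.

\subsection{Some lemmas}
The following three lemmas are standard. We include their proofs.

\begin{lemma}\label{trivial}
For all $T>0$ we have
$\sum_{n\ge1}|\lambda_f(n)|\,n^{-1/2}|W(n/T)|\ll T^{1/2}$.
\end{lemma}

\begin{proof}
Fix $y_0$ such that $W$ has no zero on $[y_0,2y_0]$. Parseval's identity for
\eqref{fourier} at height $y_0/R$ gives
$\sum_{R\le n<2R}|\lambda_f(n)|^2/n\ll\|F\|_\infty^2\ll1$. Hence
$\sum_{R\le n<2R}|\lambda_f(n)|n^{-1/2}\ll R^{1/2}$ for $R\ge1$. Now sum over
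$R=1,2,4,\dots$, using $W(y)\ll\min(1,1/y)$.
\end{proof}

\begin{lemma}\label{mean}
For $g\in\mathcal V$ and $w\in\HH$ we have $|g(w)|\ll\int_{B(w)}|g|\,d\mu$, with
a constant depending only on $k$ or $\nu$.
\end{lemma}

\begin{proof}
In the holomorphic case, apply the mean value property to $y^{-k/2}g$ on the
Euclidean disc of centre $w$ and radius $\frac12\Im w$. This disc lies in $B(w)$,
and $y\asymp\Im w$ on it.

In the Maass case, the mean of $g$ over the hyperbolic circle of radius $\rho$
about $w$ is $\omega(\rho)g(w)$. Here $\omega$ is the unique smooth radial
eigenfunction with eigenvalue $\frac14+\nu^2$ and $\omega(0)=1$ (see
\cite[\S1.8]{Iw}). Integrate over an interval $0\le\rho\le\rho_0\le1$ on which
$|\omega|\ge\frac12$.
\end{proof}

\begin{lemma}[Hecke's integral]\label{hecke}
Let $S_\chi$ be as in \eqref{S}. For $\Re s=\frac12$ and $D\ge1$ we have
\[
L(f\otimes\chi,s)\ll (q/D)^{1/2}
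+\log(2D)\sup_{1/2\le\Im z\le D}\big(|S_\chi(z)|+|S_{\overline\chi}(z)|\big).
\]
\end{lemma}

\begin{proof}
Since $\chi$ is primitive,
$q^{-1/2}\sum_a\overline\chi(a)e(an/q)=\epsilon_\chi\chi(n)$ for all $n$, with
$|\epsilon_\chi|=1$. Put $\eta'=\eta\chi(-1)$. By \eqref{fourier} and
Lemma~\ref{trivial},
\begin{equation}\label{expand}
S_\chi(z)=\epsilon_\chi\sum_{n\ge1}\frac{\lambda_f(n)\chi(n)}{\sqrt n}\,
W\Big(\frac{ny}q\Big)
\Big(e\Big(\frac{nx}q\Big)+\eta' e\Big(-\frac{nx}q\Big)\Big)
\ll\Big(\frac qy\Big)^{1/2}.
\end{equation}
For $(a,q)=1$ choose integers $a',b$ with $aa'+bq=-1$. The matrix
$\big(\begin{smallmatrix}a&b\\ q&-a'\end{smallmatrix}\big)\in SL(2,\Z)$ sends
$(z+a')/q$ to $(a-1/z)/q$ with $j=z$, and $\overline\chi(a)=\chi(-a')$. So
\eqref{auto} gives
\begin{equation}\label{flip}
|S_\chi(-1/z)|=|S_{\overline\chi}(z)| .
\end{equation}

We integrate along a slanted ray, which lets us treat both parities at once. For
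real $\theta$ and $\Re s>1$, termwise integration gives
\begin{equation}\label{period}
\int_0^\infty S_\chi\big((\theta+i)y\big)\,y^{s-1/2}\,\frac{dy}y
=\epsilon_\chi\,q^{s-1/2}\,I(\theta,s)\,L(f\otimes\chi,s),
\end{equation}
where
\[
I(\theta,s)=\int_0^\infty W(y)\big(e(\theta y)+\eta'e(-\theta y)\big)\,
y^{s-1/2}\,\frac{dy}y .
\]
By the series in \eqref{expand} and by \eqref{flip}, the integrand in
\eqref{period} decays rapidly at both ends. Also $I(\theta,s)$ is holomorphic for
$\Re s>\frac12-\sigma$. Hence \eqref{period} holds at our point $s$ on the
critical line.

As a function of $\theta$, $I(\theta,s)$ is the Fourier transform of a non-zero,
integrable, exponentially decaying function on $\mathbb R$. It is therefore real
analytic and not identically zero. Fix $\theta\in[0,1]$, depending only on $f$,
$s$ and $\chi(-1)$, with $I(\theta,s)\neq0$.

For $y\le1$ we have $-1/((\theta+i)y)=(-\theta+i)y'$ with
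$y'=1/((1+\theta^2)y)\ge\frac12$. Applying \eqref{flip} to this part of
\eqref{period}, we obtain
\[
L(f\otimes\chi,s)\ll\int_{1/2}^\infty
\Big(\big|S_\chi((\theta+i)y)\big|
+\big|S_{\overline\chi}((-\theta+i)y)\big|\Big)\frac{dy}y .
\]
By \eqref{expand}, the range $y>D$ contributes $O((q/D)^{1/2})$.
\end{proof}

\section{Proof of Theorem \ref{main}}

By Lemma~\ref{hecke}, it is enough to prove the following estimate and apply it
to $\chi$ and $\overline\chi$.

\begin{proposition}\label{prop}
Let $\chi$ be primitive modulo $q$, and let $D^3\mid q$. For $z=x+iy$ with
$\frac12\le y\le D$ we have
\[
S_\chi(z)\ll(q/D)^{1/2}\,\tau(D)^{3/2}.
\]
\end{proposition}

Fix such a point $z$, and put
\[
M=\frac qD,\qquad E=\frac q{D^2},\qquad
\mathcal A=\{0\le a<M:(a,q)=1\},\qquad w_a=\frac{z+a}M .
\]
The hypothesis $D^3\mid q$ says that $D\mid E$.

\subsection{Splitting into progressions}
Since $q\mid M^2$, the integers $q$ and $M$ have the same prime factors, and
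$h\mapsto\chi(1+Mh)$ is an additive character modulo $D$. Write it as
$e(\kappa h/D)$. If a prime $p$ divided $(\kappa,D)$, then $\chi$ would be
trivial on $1+(q/p)\Z$, contrary to primitivity. So $(\kappa,D)=1$.

For $w\in\HH$ and $v\in(\Z/D\Z)^\times$ define
\begin{equation}\label{G}
G(w,v)=\bigg|\sum_{h\bmod D}e\Big(-\frac{\kappa\overline vh}{D}\Big)
F\Big(\frac{w+h}D\Big)\bigg| .
\end{equation}
The reduced residues modulo $q$ are the numbers $a+Mh$ with $a\in\mathcal A$ and
$h$ modulo $D$. For these we have
\[
\overline\chi(a+Mh)=\overline\chi(a)\,e\Big(-\frac{\kappa\overline ah}D\Big),
\qquad \frac{z+a+Mh}q=\frac{w_a+h}D .
\]
The triangle inequality now gives
\begin{equation}\label{triangle}
\sqrt q\,|S_\chi(z)|\le\sum_{a\in\mathcal A}G(w_a,a).
\end{equation}
The frequencies $\kappa\overline v$ are distinct modulo $D$. So Parseval's
identity on $\Z/D\Z$ gives, for every $w$,
\begin{equation}\label{parseval}
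\sum_vG(w,v)^2\le D\sum_{h\bmod D}\Big|F\Big(\frac{w+h}D\Big)\Big|^2\ll D^2 .
\end{equation}

\subsection{Applying modularity}
The group $\Gamma=\Gamma_0(D)/\{\pm1\}$ acts on
$Y=\HH\times(\Z/D\Z)^\times$ by
\begin{equation}\label{action}
\gamma(w,v)=(\gamma w,\alpha^2v),\qquad
\gamma=\pm\begin{pmatrix}\alpha&\beta\\ Dc&\delta\end{pmatrix}.
\end{equation}
This action preserves the product of $\mu$ with counting measure.

\begin{lemma}\label{invariance}
The function $G$ is $\Gamma$-invariant.
\end{lemma}

\begin{proof}
The substitution $h=\alpha^2h'-\alpha\beta$ permutes the classes modulo $D$. We
have
\[
\begin{pmatrix}1&h\\0&D\end{pmatrix}
\begin{pmatrix}\alpha&\beta\\ Dc&\delta\end{pmatrix}
=\gamma'\begin{pmatrix}1&h'\\0&D\end{pmatrix},\qquad
\gamma'=\begin{pmatrix}
\alpha+Dch&\frac{\beta+\delta h-\alpha h'}D-chh'\\
D^2c&\delta-Dch'\end{pmatrix}.
\]
Here $\beta+\delta h-\alpha h'=(\alpha\delta-1)(\alpha h'-\beta)$ is divisible by
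$D$, so $\gamma'\in SL(2,\Z)$. Applying \eqref{auto} to $\gamma'$ gives
\[
F\Big(\frac{\gamma w+h}D\Big)
=\Big(\frac{Dcw+\delta}{|Dcw+\delta|}\Big)^kF\Big(\frac{w+h'}D\Big).
\]
Also
$\overline{\alpha^2v}\,h\equiv\overline vh'-\overline{\alpha v}\,\beta\pmod D$.
Thus the sums in \eqref{G} at $(\gamma w,\alpha^2v)$ and at $(w,v)$ agree term by
term, up to a factor of modulus one that does not depend on $h'$.
\end{proof}

\subsection{Applying Cauchy's inequality}
Let $\mathcal F$ be a fundamental domain for $\Gamma$ on $\HH$. Then
$X=\mathcal F\times(\Z/D\Z)^\times$ is a fundamental domain for $\Gamma$ on $Y$.
Since $\mu(\mathcal F)=\frac\pi3D\prod_{p\mid D}(1+1/p)\ll D\tau(D)$, the bound
\eqref{parseval} gives
\begin{equation}\label{Gnorm}
\int_XG^2\ll D^3\tau(D).
\end{equation}
Put $B_a=B(w_a)\times\{a\}\subset Y$ and
\[
K(\xi)=\sum_{a\in\mathcal A}\sum_{\gamma\in\Gamma}\mathbf 1_{B_a}(\gamma\xi)
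\qquad(\xi\in Y).
\]
Unfolding shows that $\int_XK\Phi=\sum_a\int_{B_a}\Phi$ for every
$\Gamma$-invariant function $\Phi\ge0$. We use this with $\Phi=G$ and with
$\Phi=K$.

As a function of $w$, the sum inside the absolute value in \eqref{G} lies in
$\mathcal V$. Hence \eqref{triangle} and Lemmas~\ref{mean} and~\ref{invariance}
give
\begin{equation}\label{cauchy}
q\,|S_\chi(z)|^2\ll\Big(\sum_{a\in\mathcal A}\int_{B_a}G\Big)^2
=\Big(\int_XKG\Big)^2\le\int_XG^2\int_XK^2 .
\end{equation}
Moreover
\begin{equation}\label{Knorm}
\int_XK^2=\sum_{a,a'\in\mathcal A}\sum_{\gamma\in\Gamma}
\operatorname{vol}\big(\gamma B_a\cap B_{a'}\big)\ll\mathcal N,
\end{equation}
where $\mathcal N$ is the number of triples
$(a,a',\gamma)\in\mathcal A\times\mathcal A\times\Gamma$ with
\begin{equation}\label{overlap}
\dist(\gamma w_a,w_{a'})\le2,\qquad a'\equiv\alpha^2a\pmod D .
\end{equation}

\subsection{Counting the overlaps}

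\begin{lemma}\label{count}
We have $\mathcal N\ll E^2\tau(D)^2$.
\end{lemma}

\begin{proof}
Write $\gamma$ as in \eqref{action} with $c\ge0$, and put
\[
j=Dcw_a+\delta=\frac{c(z+a)}E+\delta .
\]
The distance condition in \eqref{overlap} implies $\Im\gamma w_a\asymp y/M$ and
$|\gamma w_a-w_{a'}|\ll y/M$. Since $\Im\gamma w_a=y/(M|j|^2)$ and
$\alpha\delta\equiv1\pmod D$, every triple counted by $\mathcal N$ satisfies
\begin{equation}\label{three}
j\ll1,\qquad a'=M\gamma w_a-z+O(y),\qquad a'\delta^2\equiv a\pmod D .
\end{equation}
The imaginary part of the first condition gives $c\ll E/y$.

\emph{Each $(a,c,\delta)$ arises from $O(1)$ triples.} Fix one matrix $\gamma_0$
with bottom row $(Dc,\delta)$. The others are given by $\gamma w=\gamma_0w+n$
with $n\in\Z$. By \eqref{three}, the integer $a'-Mn$ lies in a fixed interval of
length $O(y)$ and in a fixed class modulo $D$. As $y\le D$, it takes $O(1)$
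values. It determines both $a'$ and $n$, because $0\le a'<M$.

In particular, the triples with $c=0$, where $\delta=\pm1$, contribute
$O(M)=O(E^2)$.

\emph{For each $c\ge1$ there are $O\big(Ey\,\tau(D)\,(c,D)\big)$ possible pairs
$(a,\delta)$.} Write $a=u+Eb$ with $0\le u<E$ and $0\le b<D$, and put
$\delta_0=\delta+cb$. Then
\[
j=\frac{c(z+u)}E+\delta_0 .
\]
There are $E$ choices for $u$, and then $O(1)$ choices for $\delta_0$, since
$j\ll1$. Fix $u$ and $\delta_0$. This fixes $j$. It also fixes $\alpha$ modulo
$c$, because $\alpha\delta_0\equiv\alpha\delta\equiv1\pmod c$. Hence
\[
M\gamma w_a=\frac{E\alpha}c-\frac E{cj}
\]
is fixed modulo $E\Z$, and so modulo $D\Z$. By the second condition in
\eqref{three}, and since $y\ge\frac12$, the integer $a'$ lies in one of $O(y)$
classes modulo $D$.

The third condition reads $a'\delta^2\equiv u\pmod D$. A unit modulo $D$ has at
most $2\tau(D)$ square roots, so $\delta$ lies in one of $O(y\tau(D))$ classes
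modulo $D$. For each of these classes, the congruence
$cb\equiv\delta_0-\delta\pmod D$ has at most $(c,D)$ solutions $b$. Finally, $b$
determines $a$ and $\delta$. This proves the claim.

Since $\sum_{1\le c\le C}(c,D)\le\sum_{m\mid D}m\lfloor C/m\rfloor\le C\tau(D)$,
we conclude that
\[
\mathcal N\ll E^2+Ey\,\tau(D)\sum_{1\le c\ll E/y}(c,D)\ll E^2\tau(D)^2 .
\qedhere
\]
\end{proof}

Substituting \eqref{Gnorm}, \eqref{Knorm} and Lemma~\ref{count} into
\eqref{cauchy}, we obtain
\[
q\,|S_\chi(z)|^2\ll D^3E^2\tau(D)^3=\frac{q^2}D\,\tau(D)^3 .
\]
Proposition~\ref{prop} follows, and with it Theorem~\ref{main}. \qed

\begin{remark}
The journal version of \cite{MS} allows forms on $\Gamma_0(N)$ with $N$
squarefree. The proof above extends to such forms, with trivial nebentypus, after
two changes.

In this section, replace $\Gamma_0(D)$ by $\Gamma_0(ND)$. Then
$\gamma'\in\Gamma_0(N)$ in Lemma~\ref{invariance}, the volume $\mu(\mathcal F)$
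grows by a factor $O_N(1)$, and $\mathcal N$ can only decrease.

In Lemma~\ref{hecke}, put $N_1=N/(N,q)$, solve $N_1aa'+bq=-1$, and use the
Atkin--Lehner matrix
$\big(\begin{smallmatrix}N_1a&b\\ N_1q&-N_1a'\end{smallmatrix}\big)$. Then
\eqref{flip} becomes $|S_\chi(-1/(N_1z))|=|S^*_{\overline\chi}(z)|$, where $S^*$
is formed from the image of $f$ under the Atkin--Lehner involution at $N_1$. The
lower limit $\frac12$ for $\Im z$ becomes $1/(2N)$, which affects only the
implied constants.
\end{remark}

\end{document}
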